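\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
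\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Flag varieties and the equivariant Lazard ring]{Oriented cohomology of flag varieties \\ and the equivariant Lazard ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F43, 14M15, 14L30, 19L41, 55N22}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\hh$ be an equivariant oriented cohomology theory over a field $k$, and let $G/P$ be a flag variety of a split reductive group with split maximal torus $T$. Calm\`es, Zainoulline and Zhong \cite[Thm.~8.11]{CZZ}, extending work of Kostant and Kumar \cite{KK86,KK90}, identified the ring $\hh_T(G/P)$ with the dual $\DD_\Xi^\star$ of a parabolic quotient of the formal affine Demazure algebra. Their theorem has three hypotheses: the ring $\hh_T(\pt)$ is complete, the Chern classes of the roots are not zero divisors in it, and $P$ is reduced. The first excludes equivariant $K$-theory itself, the second excludes Chow groups modulo $2$ for symplectic groups, and the third excludes infinitely many projective homogeneous varieties in each positive characteristic.

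We remove all three hypotheses, and homogeneity as well. Let $X$ be a \emph{GKM variety}: a smooth projective $T$-variety whose fixed locus is a finite set of $k$-points, with pairwise linearly independent tangent weights at each of them. Every $G/P$ is of this kind, whether $P$ is reduced or not. Let $\bL_T$ be the equivariant Lazard ring of Cole, Greenlees and Kriz \cite{CGK}, in which every character $\chi$ has an Euler class $x_\chi$. Let $\cZ(X)$ be the ring of functions $f\colon X^T\to\bL_T$ such that $x_\chi$ divides $f(v)-f(v')$ whenever an invariant curve of weight $\chi$ joins $v$ to $v'$. We show that, over any field and for every theory $\hh$,
\begin{equation}\label{main_eq}
\hh_T(X)\;\simeq\;\hh_T(\pt)\otimes_{\bL_T}\cZ(X).
\end{equation}

\medskip

In more detail, we prove:
\begin{enumerate}[leftmargin=*]
\item Theorem \ref{main_theo}, which gives the ring isomorphism \eqref{main_eq}, also for any group mapping to $T$, and its compatibility with pull-backs, push-forwards and Euler classes;
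\item Theorem \ref{flag_theo}, which makes \eqref{main_eq} explicit for every parabolic subgroup scheme $P$;
\item Theorem \ref{Demazure_theo}, which identifies $\cZ(G/P)$, for reduced $P$, with the ring $\DD^\star_\Xi$ formed over $\bL_T$, and so extends \cite[Thm.~8.11]{CZZ} to all theories;
\item Theorem \ref{basis_theo}, which shows that $\cZ(X)$ is a free $\bL_T$-module with a triangular basis;
\item Proposition \ref{A_prop}, which provides the map $\bL_T\to\hh_T(\pt)$ used in \eqref{main_eq}.
\end{enumerate}

The proofs run from the point upwards. Section \ref{cell_sec} lists the axioms and their consequences for cellular varieties. Section \ref{point_sec} treats $\hh_T(\pt)$. Sections \ref{fixed_sec} and \ref{structure_sec} deal with moment graphs and with $\cZ(X)$. The isomorphism is built in section \ref{comparison_sec}, and section \ref{flag_sec} returns to flag varieties.

\medskip

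Three difficulties are absent from \cite{CZZ}. First, restriction to fixed points need not be injective, so a class cannot be specified by its values. We pass to an auxiliary theory, made from $\hh_{T\times T'}$ for varying tori $T'$, in which at least the primitive characters have regular Euler classes. Secondly, the axioms do not come with a map from any cobordism theory to $\hh$. We construct the map in \eqref{main_eq} by induction on $\dim X$: we make the action faithful, and then glue classes given on the fixed loci of the nontrivial subgroup schemes of the torus. Thirdly, we have neither resolutions of the closures of cells nor a lifting of $X$ to characteristic zero. The basis of $\cZ(X)$ is obtained by an obstruction argument whose only cohomological input is the equivariant Chow ring.

\medskip

We now compare with earlier work. Descriptions by congruences go back to Chang and Skjelbred \cite{CS} and to Goresky, Kottwitz and MacPherson \cite{GKM}. Algebraic versions for particular theories are due to Brion \cite{Br} for Chow groups, to Vezzosi and Vistoli \cite{VV} for $K$-theory, and to Krishna \cite{Kr} and July \cite{Ju} for rational cobordism in characteristic zero. Later papers on general oriented theories, such as \cite{LZ,Za}, keep the hypotheses of \cite{CZZ}. For non-reduced $P$, the Chow ring of $G/P$ is studied in \cite{HL,Zh}.

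The closest statement to \eqref{main_eq} is topological. Harada, Henriques and Holm \cite[Thm.~3.1, Prop.~4.2]{HHH} describe $MU_T^*(X)$ by congruences and obtain module theories over $MU_T$ by a tensor product, and Hausmann \cite{Ha} proves that $MU_T^*(\pt)=\bL_T$. There the comparison map is given in advance, as it is in characteristic zero for Borel-type theories, by the universality of algebraic cobordism \cite{LM}. Our contribution is to construct that map for every algebraic theory over every field. We use Hausmann's theorem, and Proposition \ref{A_prop} is modelled on his passage from equivariant formal group laws to global group laws. A recursion over fixed loci of finite subgroups, of the same nature as ours, was used by Zoller \cite{Zo} for integral singular cohomology. The special role of rank two in Theorem \ref{basis_theo} was observed for ordinary graph cohomology by Guillemin and Zara \cite{GZ}.

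%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oriented cohomology of cellular varieties}\label{cell_sec}

This section fixes the axioms and draws three elementary consequences from them.

\medskip

Varieties are smooth and quasi-projective over $k$. A \emph{lattice} is a finitely generated free abelian group, and $T_M$ is the split torus with character lattice $M$. An element of a ring is \emph{regular} if it is not a zero divisor.

Let $\hh$ be an equivariant oriented cohomology theory in the sense of \cite[\S2]{CZZ}. For each smooth linear algebraic group $H$, it gives an additive contravariant functor $\hh_H$ from $H$-varieties to commutative rings. It has push-forwards along projective morphisms, satisfying the projection formula, and restrictions along homomorphisms of groups. We only use the following axioms, numbered as in \cite{CZZ}.
\begin{itemize}[leftmargin=3em]
\item[(A1)] Push-forwards are functorial and satisfy base change in transversal squares.
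\item[(A2)] Restrictions are functorial and commute with pull-backs and push-forwards.
\item[(A3)] If $Z\subseteq X$ is smooth, closed and stable, then $\hh_H(Z)\to\hh_H(X)\to\hh_H(X\setminus Z)\to0$ is exact.
\item[(A4)] If $V$ is a representation, then $\hh_H(X)\to\hh_H(X\times V)$ is bijective.
\item[(A6)] If an $H$-morphism $X\to Y$ is a torsor under a closed normal subgroup $H'$, then $\hh_{H/H'}(Y)\to\hh_H(X)$ is bijective.
\item[(A8)] For a closed embedding $\iota$, the class $\iota^*\iota_*(1)$ is the top Chern class of the normal bundle.
\end{itemize}

We write $[Z]$ for the push-forward of $1$ from a smooth closed subvariety, $\int_X$ for the push-forward to $\pt$, and $a(v)$ for the pull-back of a class $a$ to a fixed point $v$. The \emph{Euler class} $e(E)$ of an equivariant vector bundle is its top Chern class, that is, $s^*s_*(1)$ for the zero section $s$. By (A1) and (A2), it commutes with pull-backs and restrictions and is multiplicative in direct sums.

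Put $S(M)=\hh_{T_M}(\pt)$, a covariant functor of $M$, and let $x_\lambda\in S(M)$ be the Euler class of the character $\lambda$. We have $x_0=0$, since the disjoint points $0$ and $1$ of $\Aff^1$ induce the same pull-back.

\begin{lem}\label{self_lem}
If $\iota\colon Y\to X$ is an equivariant closed embedding with normal bundle $\cN$, then $\iota^*\iota_*(a)=e(\cN)\,a$ for all $a\in\hh_H(Y)$.
\end{lem}
\begin{proof}
If $\iota$ has a retraction $r$, then $\iota_*(a)=r^*(a)\iota_*(1)$, and (A8) applies. In general, let $j$ be the embedding of $Y\times\Aff^1$ in the deformation to the normal bundle, and let $\tilde a$ be the pull-back of $a$ to $Y\times\Aff^1$. By (A4), the class $j^*j_*(\tilde a)$ has the same restriction to the fibers over $1$ and $0$. By (A1), these restrictions are $\iota^*\iota_*(a)$ and $s^*s_*(a)$, where $s$ is the zero section of $\cN$. The latter has a retraction.
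\end{proof}

An $H$-variety $X$ is \emph{cellular} if it has stable open subsets $\emptyset=U_0\subset\dots\subset U_n=X$ such that each $C_i=U_i\setminus U_{i-1}$ is isomorphic to a representation. Let $v_i$ be the origin of $C_i$. A family $\xi_1,\dots,\xi_n$ in $\hh_H(X)$ is \emph{adapted} if $\xi_i|_{U_i}=[C_i]$ for all $i$.

\begin{lem}\label{cell_lem}
Let $X$ be cellular.
\begin{enumerate}
\item Adapted families exist, and each of them generates $\hh_H(X)$ over $\hh_H(\pt)$.
\item In an adapted family, $\xi_i(v_j)=0$ for $j<i$, and $\xi_i(v_i)$ is the Euler class of the normal space to $C_i$ at $v_i$.
\item Every $a\in\hh_H(X)$ satisfies $\prod_i(a-a(v_i))=0$. Thus $a$ is invertible if all the $a(v_i)$ are.
\end{enumerate}
The same holds for the functor $R\otimes_{\hh_H(\pt)}\hh_H(-)$, for any commutative $\hh_H(\pt)$-algebra $R$.
\end{lem}
\begin{proof}
By (A3) and (A4), the map $\hh_H(U_i)\to\hh_H(U_{i-1})$ is onto, and its kernel is spanned by $[C_i]$. This remains true after tensoring with $R$, and gives (1). Part (2) follows from (A8). By the projection formula, $a[C_i]=a(v_i)[C_i]$. Hence $\prod_{j\le i}(a-a(v_j))$ vanishes on $U_i$, by induction on $i$.
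\end{proof}

\begin{lem}\label{proj_lem}
Let $\lambda_1,\dots,\lambda_d\in M$, and put $y_j=x_{z-\lambda_1}\cdots x_{z-\lambda_j}\in S(M\oplus\ZZ z)$. Then $S(M\oplus\ZZ z)/(y_d)$ is a free $S(M)$-module with basis $y_0=1,y_1,\dots,y_{d-1}$. In particular, the map $S(M\oplus\ZZ z)\to S(M)$ induced by $z\mapsto\lambda$ has kernel $(x_{z-\lambda})$.
\end{lem}
\begin{proof}
Let $V$ be the representation with weights $z-\lambda_j$. By (A3), (A4), (A8) and (A6),
\[
S(M\oplus\ZZ z)/(y_d)\simeq\hh_{T_M\times\Gm}(V\setminus0)\simeq\hh_{T_M}(\PP(V)).
\]
Here $y_j$ corresponds to the class of the subspace $Z_j$ on which the first $j$ coordinates vanish. These classes generate, by Lemma \ref{cell_lem}. Let $Z'_l$ be the span of the first $l+1$ coordinate points. It misses $Z_j$ if $l<j$, and meets it transversally in one point if $l=j$. So the matrix $\big(\int[Z_j][Z'_l]\big)$ is unitriangular, and the $[Z_j]$ are independent. The last assertion follows from the case $d=1$ and from $x_0=0$.
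\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cohomology of a point and the Lazard ring}\label{point_sec}

In this section we make $\hh_T(\pt)$ an algebra over the equivariant Lazard ring. This takes the place of its description as a formal group ring in \cite[\S3]{CZZ}.

\begin{defi}[Hausmann \cite{Ha}]
A \emph{global group law} is a covariant functor $\cA$ from lattices to commutative rings, with an element $x\in\cA(\ZZ)$, such that
\[
0\to\cA(M)\xrightarrow{\;x_\mu\;}\cA(M)\to\cA(M/\ZZ\mu)\to0
\]
is exact for every primitive $\mu\in M$. Here $x_\lambda$ denotes the image of $x$ under $\lambda\colon\ZZ\to M$.
\end{defi}

For example, if $F$ is a formal group law over $R$, the formal group rings $R[\![M]\!]_F$ form a global group law. In any global group law $x_0=0$, and a basis $m_1,\dots,m_r$ of $M$ gives a regular sequence $x_{m_1},\dots,x_{m_r}$. Powers of these elements form a regular sequence too.

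\begin{theo}[{Hausmann \cite[Thms.~A, C and \S1.1]{Ha}}]\label{Hausmann_theo}
There is an initial global group law $\bL$, and $\bL(M)$ is the equivariant Lazard ring of the torus with character lattice $M$. In particular, $\bL(0)$ is the Lazard ring $\LL$, and the map $\bL(0)\to R$ attached to $R[\![-]\!]_F$ classifies $F$. If $\lambda\ne0$, then $x_\lambda$ is regular in $\bL(M)$. If $\lambda,\mu$ are linearly independent, then $x_\mu$ is regular in $\bL(M)/(x_\lambda)$.
\end{theo}

The universal property is stated in \cite[Thm.~C]{Ha} for functors on all compact abelian Lie groups. It implies the one above, since a functor on tori extends to all such groups by passing to identity components.

\begin{lem}\label{law_lem}
Let $\cA$ be a global group law and let $\chi\in M$.
\begin{enumerate}
\item If $u,u'\colon M'\to M$ agree modulo $\ZZ\chi$, then $\cA(u)$ and $\cA(u')$ agree modulo $x_\chi$. In particular, $x_{\lambda+d\chi}\equiv x_\lambda$ modulo $x_\chi$ for $d\in\ZZ$.
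\item We have $x_{-\chi}=\epsilon_\chi x_\chi$ for a unit $\epsilon_\chi$ congruent to $-1$ modulo $x_\chi$.
\item If $\fp$ is a prime ideal of $\cA(M)$, then $M(\fp)=\{\lambda\mid x_\lambda\in\fp\}$ is a sublattice of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $u'=u+\ell\chi$ with $\ell\colon M'\to\ZZ$. The maps $u$ and $u+\ell z$ to $M\oplus\ZZ z$ induce ring maps that agree modulo $x_z$. Now send $z$ to $\chi$.

(2) In $\cA(\ZZ a\oplus\ZZ b)$, the element $x_a+x_b-x_{a+b}$ is divisible by $x_a$ and by $x_b$, hence by their product. So $x_\chi+x_{-\chi}=\kappa x_\chi x_{-\chi}$ for some $\kappa$. Take $\epsilon_\chi=\kappa x_{-\chi}-1$, whose inverse is $\kappa x_\chi-1$.

Part (3) follows from (1).
\end{proof}

\begin{lem}\label{Hartogs_lem}
Let $\cA$ be a global group law and let $E$ be a free $\cA(M)$-module.
\begin{enumerate}
\item Let $\mu\in M$ be primitive. An element of $E$ that vanishes in $E_\fp$ whenever $\mu\notin M(\fp)$ is zero.
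\item Suppose that $M$ has rank at least $2$. Let $E'$ be a module on which $x_\mu$ is injective for all primitive $\mu$, and let $\phi\colon E\to E'$ be linear. If $\phi_\fp$ is bijective whenever $M(\fp)\ne M$, then $\phi$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the element vanishes in $E[1/x_\mu]$, and $x_\mu$ is regular. In (2), $\phi$ is injective by (1). Let $x_1,x_2$ be the classes of two basis vectors of $M$. Then $\phi$ becomes bijective after inverting either one. Given $a\in E'$, we can therefore write $x_l^Na=\phi(b_l)$ for $l=1,2$. Then $x_2^Nb_1=x_1^Nb_2$, so $b_1=x_1^Nb$ for some $b$, and $a=\phi(b)$.
\end{proof}

From now on we fix $T=T_\Lambda$. Axiom (A3) gives no exactness on the left, so we do not know that $S$ is a global group law. We replace it by a functor that is one. Put
\[
A(M)=S(\Lambda\oplus M)=\hh_{T\times T_M}(\pt).
\]
Each $\varphi\colon M\to\Lambda$ gives a map $\id+\varphi\colon\Lambda\oplus M\to\Lambda$, hence a ring map $\varepsilon_\varphi\colon A(M)\to S(\Lambda)$. Let $I_\varphi$ be its kernel, and let $\fn(M)$ be the intersection of all finite products $I_{\varphi_1}\cdots I_{\varphi_d}$. For $u\colon M'\to M$, the map $A(u)$ sends $I_{\varphi u}$ into $I_\varphi$, hence $\fn(M')$ into $\fn(M)$.

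\begin{prop}\label{A_prop}
The functor $\cA(M)=A(M)/\fn(M)$, with the Euler class of the identity character of $\Gm$, is a global group law.
\end{prop}
\begin{proof}
Write $M=M'\oplus\ZZ z$, and let $p\colon A(M)\to A(M')$ and $j\colon A(M')\to A(M)$ come from the projection and the inclusion. Then $pj=\id$, and $a-jp(a)\in(x_z)$ by Lemma \ref{proj_lem}. Both maps preserve $\fn$, so $\cA(M)/(x_z)=\cA(M')$.

It remains to show that $x_za\in\fn(M)$ implies $a\in I_{\varphi_1}\cdots I_{\varphi_d}$, for any given $\varphi_1,\dots,\varphi_d$. Let $\varphi'_i$ be the restriction of $\varphi_i$ to $M'$. Put $\lambda_i=\varphi_i(z)$ and $\lambda_0=0$, and
\[
J=I_{\varphi'_1}\cdots I_{\varphi'_d}\subseteq A(M'),\qquad y=x_{z-\lambda_1}\cdots x_{z-\lambda_d}.
\]
By Lemma \ref{proj_lem}, for $1\le i\le d$ and $0\le l\le d$, the ideal $(I_{\varphi'_i},x_{z-\lambda_l})$ of $A(M)$ is $I_\varphi$ for the extension $\varphi$ of $\varphi'_i$ with $\varphi(z)=\lambda_l$. The product of all these ideals is contained in $(J,x_zy)$. Hence $x_za\in(J,x_zy)$.

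By the same lemma, multiplication by $x_z$ maps an $A(M')$-basis of $A(M)/(y)$ to part of a basis of $A(M)/(x_zy)$. So it stays injective modulo $J$. Therefore $a\in(J,y)\subseteq I_{\varphi_1}\cdots I_{\varphi_d}$.
\end{proof}

In the rest of the paper, $\cA$ denotes this global group law.

\begin{defi}\label{theta_defi}
Put $\bL_T=\bL(\Lambda)$. The \emph{structure map} of $\hh$ is the composite
\[
\theta\colon\bL_T\to\cA(\Lambda)\xrightarrow{\;\varepsilon_{\id}\;}\hh_T(\pt).
\]
It sends $x_\lambda$ to $x_\lambda$, and it depends only on the functor $S$ and its Euler classes.
\end{defi}

\begin{rem}
If $S$ is itself a global group law, then $\theta$ is the value at $\Lambda$ of the unique morphism $\bL\to S$. Indeed, the inclusions $M\to\Lambda\oplus M$ give a morphism $S\to\cA$, whose value at $\Lambda$ is a section of $\varepsilon_{\id}$. This applies to $K$-theory, where $S(M)=\ZZ[M]$, and to Chern-complete theories, where $S(M)=R[\![M]\!]_F$ by \cite[Thm.~3.3]{CZZ}.
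\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed loci and moment graphs}\label{fixed_sec}

We collect here the geometric facts on which our inductions rest. Let $X$ be a GKM variety for $T_M$, not necessarily connected.

\medskip

For a sublattice $M'\subseteq M$, let $X[M']$ be the fixed scheme of the kernel of $T_M\to T_{M'}$. This kernel may be non-reduced, but it is linearly reductive. So $X[M']$ is smooth, and its tangent weights at a $T_M$-fixed point are those weights of $X$ that lie in $M'$ \cite[Prop.~A.8.10]{CGP}. Thus $X[M']$ is a GKM variety with the same fixed points as $X$, and $X[M']\cap X[M'']=X[M'\cap M'']$. Each of its components contains a fixed point, by Borel's theorem. Hence $X[M']$ depends only on which tangent weights lie in $M'$, and there are finitely many such subvarieties.

If $X$ is connected, let $M(X)$ be the sublattice generated by all its tangent weights. Then $X[M']=X$ if $M'\supseteq M(X)$, and $\dim X[M']<\dim X$ otherwise. In particular, $T_M$ acts through $T_{M(X)}$. In general, we call $u\colon M\to M'$ \emph{admissible} for $X$ if it is injective on $M(Y)$ for every component $Y$. Then $X$ is also a GKM variety for $T_{M'}$, with the same fixed points.

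\medskip

Let $\gamma$ be a cocharacter that is orthogonal to no tangent weight. The points $x$ with $\lim_{t\to0}\gamma(t)x=v$ form the Bia\l ynicki-Birula cell of the fixed point $v$. These cells are locally closed affine spaces that partition $X$ (see \cite{BB}, and \cite{He} for arbitrary fields). The ring of functions on a cell is freely generated by eigenvectors that lift a basis of its cotangent space at $v$. So the cell is $T_M$-isomorphic to the sum of the weight spaces of the tangent space $\cT_vX$ with $\langle\gamma,\chi\rangle>0$.

An \emph{ordering} of $X$ is such a $\gamma$ together with a numbering $v_1,\dots,v_n$ of the fixed points for which the unions of cells $U_i=C_1\cup\dots\cup C_i$ are open. One gets an ordering by embedding $X$ equivariantly in some $\PP(V)$ and sorting the fixed points by their $\gamma$-weights in $V$. In this case the reversed numbering is an ordering for $\gamma^{-1}$. An ordering makes $X$ cellular, and induces an ordering of each $X[M']$, whose cells are linear subspaces of the $C_i$. We let $\Delta_i$ be the set of weights normal to $C_i$ at $v_i$.

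\medskip

If $\chi$ is a tangent weight at $v$, the component of $X[\ZZ\chi]$ through $v$ is a smooth projective curve that contains an affine line of weight $\chi$ as a cell. So it is a projective line, with a second fixed point $v'$ at which the weight is $-\chi$. The \emph{moment graph} of $X$ has the fixed points as vertices and these curves as edges, labelled by $\pm\chi$. Since the $U_j$ are open, the edges from $v_i$ to earlier vertices are exactly those given by $\Delta_i$. The moment graph of $X[M']$ consists of the edges with label in $M'$.

Finally, if $X$ is connected and $M(X)$ has rank $0$ or $1$, then $X$ is a point or a projective line, respectively. In the second case its weight generates $M(X)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The structure algebra}\label{structure_sec}

We now study the algebraic side of \eqref{main_eq}, which does not involve $\hh$.

\begin{defi}
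The \emph{structure algebra} $\cZ_M(X)$ of a GKM variety for $T_M$ is the ring of functions $f\colon X^{T_M}\to\bL(M)$ such that $f(v)\equiv f(v')$ modulo $x_\chi$ for every edge $vv'$ with label $\pm\chi$. We write $\cZ(X)$ for $\cZ_\Lambda(X)$.
\end{defi}

Fix an ordering, and put $e_i=\prod_{\chi\in\Delta_i}x_\chi$. By Theorem \ref{Hausmann_theo}, the element $e_i$ is regular and
\begin{equation}\label{coprime_eq}
\bigcap_{\chi\in\Delta_i}(x_\chi)=(e_i).
\end{equation}
A family $f_1,\dots,f_n$ in $\cZ_M(X)$ is \emph{triangular} if $f_i(v_j)=0$ for $j<i$ and $f_i(v_i)=e_i$.

\begin{theo}\label{basis_theo}
For every ordering there is a triangular family, and any such family is a basis of $\cZ_M(X)$ over $\bL(M)$.
\end{theo}
\begin{proof}
Put $L=\bL(M)$. Let $\cZ_{<i}$ be the module of functions on $v_1,\dots,v_{i-1}$ that satisfy the congruences for the edges between these vertices. If the first nonzero value of such a function is at $v_j$, it is a multiple of $e_j$ by \eqref{coprime_eq}. So if a triangular family exists, its first $i-1$ members restrict to a basis of $\cZ_{<i}$. This proves the second assertion, and shows that every element of $\cZ_{<i}$ then extends to $\cZ_{<i+1}$. Conversely, if these extensions always exist, we obtain $f_i$ by extending $(0,\dots,0,e_i)$.

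We prove existence by induction on $\dim X$. We may assume that $X$ is connected. Triangular families stay triangular under $\bL(M(X))\to L$, so we may also assume $M=M(X)$. A point has the family $1$, and a projective line has the family $(1,1),(0,e_2)$. So let $M$ have a basis $m_1,\dots,m_r$ with $r\ge2$. Let $f\in\cZ_{<i}$, and for $\chi\in\Delta_i$ let $a_\chi$ be the value of $f$ at the other end of the corresponding edge. We must find $b\in L$ with
\begin{equation}\label{system_eq}
b\equiv a_\chi\pmod{x_\chi}\qquad\text{for all }\chi\in\Delta_i.
\end{equation}

Let $J$ be the ideal of those $s\in L$ for which the system is solvable with $sa_\chi$ in place of $a_\chi$. Let $\fq$ be a prime with $M(\fq)\ne M$. By induction applied to $X[M(\fq)]$, the congruences with $\chi\in M(\fq)$ have a common solution. Hence $J$ contains $\prod_{\chi\in\Delta_i\setminus M(\fq)}x_\chi$, and so $J\not\subseteq\fq$. It follows that $J$ contains $y_l=x_{m_l}^N$ for all $l$ and some $N\geq 1$. Choose $b_l$ with $b_l\equiv y_la_\chi$ modulo $x_\chi$ for all $\chi\in\Delta_i$. By \eqref{coprime_eq}, there are $c_{lm}\in L$ with
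\[
y_lb_m-y_mb_l=e_ic_{lm}.
\]

We claim that $c_{21}\in(y_1,y_2)$. If $r\ge3$, this follows from the identity $y_3c_{21}+y_1c_{32}+y_2c_{13}=0$, because $y_1,y_2,y_3$ is a regular sequence.

Suppose that $r=2$. Let $F$ be the universal formal group law, and consider the map from $L$ to
\[
L'=(\LL\otimes\QQ)[\![M]\!]_F=(\LL\otimes\QQ)[\![x_{m_1},x_{m_2}]\!].
\]
The classes of two independent characters are coordinates on $L'$, so $e_i$ is regular and \eqref{coprime_eq} holds in $L'$. The equivariant Chow ring of a point is $\Sym(M)$ \cite{EG}. The rule $\lambda\mapsto\log_F(x_\lambda)$ maps it to $L'$, sending each $\lambda$ to a unit multiple of $x_\lambda$. Take an adapted family in $\mathrm{CH}_{T_M}(X)$. Its values at the fixed points satisfy the edge congruences, since the Chow ring of each edge is spanned by $1$ and the class of a fixed point. By Lemma \ref{cell_lem}(2), these values give, after scaling by units, a triangular family over $L'$. By the first paragraph applied over $L'$, the system \eqref{system_eq} has a solution $b'\in L'$. Then $b_l=y_lb'+e_ic'_l$ with $c'_l\in L'$, so $c_{21}=y_2c'_1-y_1c'_2$ in $L'$. Now $L/(y_1,y_2)$ is spanned over $\LL$ by the monomials $x_{m_1}^ax_{m_2}^{a'}$ with $a,a'<N$. These are independent in $L'/(y_1,y_2)$, as $\LL$ is torsion free. So $L/(y_1,y_2)$ embeds in $L'/(y_1,y_2)$, and the claim follows.

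Write $c_{21}=y_2c_1-y_1c_2$ in $L$. Then $y_2(b_1-e_ic_1)=y_1(b_2-e_ic_2)$, so there is $b\in L$ with $b_l-e_ic_l=y_lb$ for $l=1,2$. Thus $y_l(b-a_\chi)\in(x_\chi)$ for $l=1,2$. One of $m_1,m_2$ is independent of $\chi$, so $b$ solves \eqref{system_eq} by Theorem \ref{Hausmann_theo}.
\end{proof}

\begin{cor}\label{change_cor}
If $M\to M'$ is admissible for $X$, then $\bL(M')\otimes_{\bL(M)}\cZ_M(X)\simeq\cZ_{M'}(X)$.
\end{cor}
\begin{proof}
An ordering for $T_{M'}$ gives one for $T_M$, and a triangular family maps to a triangular family.
\end{proof}

Let $g\colon X\to Y$ be an equivariant morphism of GKM varieties. An edge with label $\chi$ maps into a component of $Y[\ZZ\chi]$, which is a point or an edge with label in $\ZZ\chi$. By Lemma \ref{law_lem}(1), the rule $g^*f=f\circ g$ therefore defines a map $\cZ_M(Y)\to\cZ_M(X)$.

Let $E$ be an equivariant vector bundle on $X$. The kernel of $\chi$ acts trivially on an edge with label $\chi$, so the weights of $E$ at its two ends agree modulo $\chi$, with multiplicities. Hence the function
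\[
\ee(E)\colon v\longmapsto\prod_{\lambda\text{ weight of }E_v}x_\lambda
\]
lies in $\cZ_M(X)$. Finally, in the total ring of fractions of $\bL(M)$, put
\begin{equation}\label{push_eq}
\int_Xf=\sum_v\frac{f(v)}{\ee(\cT X)(v)},\qquad
(g_*f)(w)=\sum_{g(v)=w}f(v)\,\frac{\ee(\cT Y)(w)}{\ee(\cT X)(v)},
\end{equation}
where $v$ runs over fixed points.

\begin{prop}\label{integral_prop}
The pairing $(f,f')\mapsto\int_Xff'$ on $\cZ_M(X)$ has values in $\bL(M)$ and is perfect. The map $g_*$ sends $\cZ_M(X)$ to $\cZ_M(Y)$ and is adjoint to $g^*$.
\end{prop}
\begin{proof}
We show that $\int_Xf\in L=\bL(M)$ by induction on $\dim X$. By Corollary \ref{change_cor}, we may assume that $X$ is connected and $M=M(X)$. The case of a point is trivial, and that of a projective line follows from Lemma \ref{law_lem}(2). In higher rank, let $\fq$ be a prime with $M(\fq)\ne M$, and let $\cN$ be the normal bundle of $X'=X[M(\fq)]$. The values of $\ee(\cN)$ lie outside $\fq$, so $\ee(\cN)$ is invertible in $\cZ_M(X')_\fq$. Then $\int_Xf=\int_{X'}f/\ee(\cN)$ lies in $L_\fq$ by induction. We conclude by Lemma \ref{Hartogs_lem}(2), applied to the inclusion of $L$ in $L+L\int_Xf$.

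Now take two mutually reversed orderings, with triangular families $(f_i)$ and $(f'_i)$, both indexed by the first numbering. Then $f_if'_j=0$ for $j<i$, and $\int_Xf_if'_i=1$. So the pairing is perfect. The formula for $g_*$ gives $\int_Y(g_*f)f'=\int_Xf\,g^*f'$, which implies the last assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant cohomology of a GKM variety}\label{comparison_sec}

We are ready to compare $\cZ(X)$ with $\hh_T(X)$. We work first with the auxiliary theory
\[
\HH_M(X)=\cA(M)\otimes_{A(M)}\hh_{T\times T_M}(X),
\]
defined for $T_M$-varieties $X$ by letting the first factor $T$ act trivially. It inherits pull-backs, push-forwards, Euler classes and restrictions along maps of lattices. Lemmas \ref{self_lem} and \ref{cell_lem} hold for it and for its localizations. Throughout the section, $X$ is a GKM variety.

\begin{lem}\label{conc_lem}
Let $\fp$ be a prime of $\cA(M)$, and let $\iota\colon X'=X[M(\fp)]\to X$ have normal bundle $\cN$. Then $\iota^*\colon\HH_M(X)_\fp\to\HH_M(X')_\fp$ is bijective, $e(\cN)$ is invertible in its target, and
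\[
\int_Xa=\int_{X'}\iota^*(a)/e(\cN)\quad\text{in }\cA(M)_\fp.
\]
\end{lem}
\begin{proof}
Localize at $\fp$, so that $x_\chi$ is a unit for $\chi\notin M(\fp)$. Then $e(\cN)$ is invertible by Lemma \ref{cell_lem}(3), and $\iota^*\iota_*$ is bijective by Lemma \ref{self_lem}. Fix an ordering of $X$ and an adapted family $(\xi'_i)$ on $X'$. The restriction of $\iota_*\xi'_i$ to $U_i$ is the class of the linear subspace $C_i\cap X'$ of $C_i$. It equals $[C_i]$ times the product of the $x_\chi$ over the weights of $C_i$ outside $M(\fp)$. So $(\iota_*\xi'_i)$ is adapted up to units, and $\iota_*$ is onto. Hence $\iota_*$ and $\iota^*$ are both bijective, and $a=\iota_*(\iota^*(a)/e(\cN))$.
\end{proof}

\begin{prop}\label{dual_prop}
For an adapted family $(\xi_i)$ in $\HH_M(X)$, the matrix $\big(\int_X\xi_i\xi_j\big)$ is invertible. Thus $(\xi_i)$ is a basis, and the pairing $\int_Xab$ is perfect.
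\end{prop}
\begin{proof}
The $n$ classes $\xi_i$ generate. So the assertion is equivalent to saying that $\HH_M(X)$ is free of rank $n$ with a perfect pairing, and does not depend on the family. We use induction on $\dim X$. Restrictions preserve adapted families and commute with $\int_X$, so we may assume that $X$ is connected and $M=M(X)$.

A point is trivial. On a projective line, the generators $1,[v_2]$ pair with the generators $[v_1],1$ by a unitriangular matrix. In higher rank, let $\delta$ be the determinant of our matrix. If $M(\fp)\ne M$, then Lemma \ref{conc_lem} and induction show that $\HH_M(X)_\fp$ is free of rank $n$ with a perfect pairing. So $\delta\notin\fp$. By Lemma \ref{Hartogs_lem}(2), multiplication by $\delta$ on $\cA(M)$ is bijective.
\end{proof}

For connected $X$, let $\cP(X)$ be the finite set of subvarieties $X[M']$ different from $X$. They all have smaller dimension than $X$.

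\begin{lem}\label{glue_lem}
Let $X$ be connected of positive dimension. Consider the restriction map
\[
\HH_M(X)\to\prod_{Y\in\cP(X)}\HH_M(Y).
\]
\begin{enumerate}
\item If $M(X)$ is a direct summand of $M$, this map is injective.
\item If $M(X)=M$ has rank at least $2$, its image is the set $E$ of families $(a_Y)$ such that $a_Y|_{Y'}=a_{Y'}$ whenever $Y'\subseteq Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Source and target are free by Proposition \ref{dual_prop}.

(1) Choose $\mu\in M(X)$ primitive in $M$. If $\mu\notin M(\fp)$, then $X[M(\fp)]\in\cP(X)$, so the map is injective at $\fp$ by Lemma \ref{conc_lem}. Now apply Lemma \ref{Hartogs_lem}(1).

(2) Suppose $M(\fp)\ne M$, and put $X'=X[M(\fp)]$. As $\cP(X)$ is finite, $E_\fp$ is the set of compatible families in the localized modules. By Lemma \ref{conc_lem} for $Y$, a member $a_Y$ of such a family is determined by its restriction to $Y\cap X'$, hence by $a_{X'}$. So $E_\fp\to\HH_M(X')_\fp$ is injective. The composite $\HH_M(X)_\fp\to E_\fp\to\HH_M(X')_\fp$ is bijective, so the first map is too. Now apply Lemma \ref{Hartogs_lem}(2).
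\end{proof}

\begin{prop}\label{Phi_prop}
There are homomorphisms of $\bL(M)$-algebras $\Phi\colon\cZ_M(X)\to\HH_M(X)$, for all $M$ and $X$, that are compatible with
\begin{enumerate}[label=\textup{(\alph*)}]
\item disjoint unions,
\item admissible maps of lattices,
\item restriction to the subvarieties $X[M']$.
\end{enumerate}
They induce isomorphisms $\cA(M)\otimes_{\bL(M)}\cZ_M(X)\simeq\HH_M(X)$.
\end{prop}
\begin{proof}
We use induction on $\dim X$, for all lattices at once. First let $X$ be connected with $M=M(X)$.

For a point, $\Phi$ is the canonical map $\bL(M)\to\cA(M)$. For a projective line, Lemma \ref{glue_lem}(1) embeds $\HH_M(X)$ in $\cA(M)^2$, and the basis $1,[v_2]$ goes to $(1,1),(0,e_2)$. This is the image of a basis of $\cZ_M(X)$. So we define $\Phi$ by applying $\bL(M)\to\cA(M)$ to both values.

In rank at least $2$, let $f\in\cZ_M(X)$. The classes $\Phi(f|_Y)$, for $Y\in\cP(X)$, are defined by induction and are compatible by (c). By Lemma \ref{glue_lem}, they come from a unique class $\Phi(f)$. This gives an algebra homomorphism satisfying (c). To see that it induces an isomorphism, let $\fp$ be a prime of $\cA(M)$ with $M(\fp)\ne M$. Let $\fq$ be its preimage in $\bL(M)$, so that $M(\fq)=M(\fp)$, and put $X'=X[M(\fp)]$. Then $\cZ_M(X)_\fq=\cZ_M(X')_\fq$, because the remaining congruences are modulo units. Also $\HH_M(X)_\fp=\HH_M(X')_\fp$. By induction, the induced map is bijective at $\fp$. It is bijective by Lemma \ref{Hartogs_lem}(2).

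For connected $X$ and arbitrary $M$, both sides are obtained from their values at $M(X)$ by extension of scalars, by Corollary \ref{change_cor} and Proposition \ref{dual_prop}. We define $\Phi$ accordingly. An admissible map $M\to M'$ identifies $M(X)$ with $M'(X)$, and the construction above involves no choices, so (b) holds. Property (c) follows from the equality $X[M']=X[M'\cap M(X)]$, from (c) over $M(X)$, and from (b) for $X[M']$. For disconnected $X$, we define $\Phi$ by (a).
\end{proof}

\begin{prop}\label{compat_prop}
The maps $\Phi$ commute with pull-backs and push-forwards along all equivariant morphisms of GKM varieties, and send $\ee(E)$ to $e(E)$.
\end{prop}
\begin{proof}
Each of the first three steps is an induction on $\dim X$, in which we may take $X$ connected.

\emph{Pull-backs.} A morphism $g\colon X\to Y$ factors through $Y[M(X)]$. By (c), we may replace $Y$ by this subvariety. By (b) and Corollary \ref{change_cor}, we may then assume $M=M(X)$. If $X$ is a point, then $M=0$, so $Y$ is finite and (a) applies. Otherwise, by induction and (c), the classes $g^*\Phi(f)$ and $\Phi(g^*f)$ agree on every member of $\cP(X)$. They are equal by Lemma \ref{glue_lem}(1).

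\emph{Euler classes.} For a point this is clear. In general, the kernel of $T_M\to T_{M(X)}$ acts trivially on $X$, and splits $E$ into isotypic summands. So we may assume $E=E'\otimes\lambda$, where $\lambda\in M$ and $E'$ is $T_{M(X)}$-equivariant. This bundle comes from $E'\otimes z$ by the admissible map $M(X)\oplus\ZZ z\to M$ that sends $z$ to $\lambda$. By (b), we may thus assume that $M(X)$ is a direct summand of $M$. We conclude by induction, (c) and Lemma \ref{glue_lem}(1).

\emph{Push-forward to a point.} We may assume $M=M(X)\ne0$. Let $M(\fp)\ne M$, and let $X'$ and $\cN$ be as in Lemma \ref{conc_lem}. By that lemma and the previous step, in $\cA(M)_\fp$ we have
\[
\int_X\Phi(f)=\int_{X'}\Phi(f|_{X'})/e(\cN)=\int_{X'}\Phi\big(f/\ee(\cN)\big).
\]
By induction, this is the image of $\int_{X'}f/\ee(\cN)=\int_Xf$. By Lemma \ref{Hartogs_lem}(1), the equality holds in $\cA(M)$.

\emph{General push-forwards.} On both sides, $g_*$ is the adjoint of $g^*$ for the perfect pairings of Propositions \ref{integral_prop} and \ref{dual_prop}. We have just shown that $\Phi$ respects $g^*$ and these pairings, and its image generates.
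\end{proof}

\begin{theo}\label{main_theo}
Let $\hh$ be any equivariant oriented cohomology theory over any field. Let $X$ be a GKM variety for the split torus $T$, and let $\rho\colon H\to T$ be a homomorphism from a smooth linear algebraic group. View $\hh_H(\pt)$ as an $\bL_T$-algebra through $\theta$ and restriction along $\rho$. There is a canonical isomorphism of $\hh_H(\pt)$-algebras
\[
\hh_H(\pt)\otimes_{\bL_T}\cZ(X)\xrightarrow{\;\sim\;}\hh_H(X).
\]
It sends $\ee(E)$ to $e(E)$. For $T$-morphisms of GKM varieties, it identifies pull-backs with composition of functions, and push-forwards with the maps \eqref{push_eq}. The module $\hh_H(X)$ is free of rank $|X^T|$, and the pairing $\int_Xab$ on it is perfect.
\end{theo}
\begin{proof}
Restriction along $(\rho,\rho)\colon H\to T\times T$ kills $I_{\id}$, which contains $\fn(\Lambda)$. So it induces ring maps $\HH_\Lambda(X)\to\hh_H(X)$ that commute with pull-backs, push-forwards and Euler classes. An adapted family of $\HH_\Lambda(X)$ goes to an adapted family of $\hh_H(X)$, which generates by Lemma \ref{cell_lem}. Its pairing matrix is the image of the invertible matrix of Proposition \ref{dual_prop}. So it is a basis, the pairing is perfect, and
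\[
\hh_H(\pt)\otimes_{\cA(\Lambda)}\HH_\Lambda(X)\simeq\hh_H(X).
\]
The theorem now follows from Propositions \ref{Phi_prop} and \ref{compat_prop}.
\end{proof}

\begin{cor}\label{image_cor}
The image of $\hh_H(X)\to\hh_H(X^T)$ is spanned by the images of the functions in $\cZ(X)$. This map is injective if and only if $x_\chi$ is regular in $\hh_H(\pt)$ for every label $\chi$ of the moment graph.
\end{cor}
\begin{proof}
For the first part, apply the theorem to $X^T\to X$. In a triangular basis, the map has determinant $\prod_ie_i$, with one factor $x_\chi$ for each edge. A square matrix over a commutative ring is injective exactly when its determinant is regular.
\end{proof}

\begin{rem}
The independence of the tangent weights is what makes our inductions end with points and projective lines. We make no claim about actions with infinitely many invariant curves, unless they are restrictions of GKM actions along some $\rho$.
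\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flag varieties and the Demazure algebra}\label{flag_sec}

In this last section we apply Theorem \ref{main_theo} to $G/P$ and relate the answer to \cite{CZZ}.

\medskip

Let $G$ be split reductive, with split maximal torus $T$, Borel subgroup $B\supseteq T$, Weyl group $W$ and roots $\Sigma=\Sigma^+\sqcup\Sigma^-$. Let $P$ be any closed subgroup scheme containing $B$. There is a unique set $\Xi$ of simple roots such that $P$ contains the reduced parabolic $P_\Xi$ and has the same geometric points. Let $W_\Xi$ and $\Sigma_\Xi$ be the corresponding Weyl group and root subsystem. For $\alpha\in\Sigma^-\setminus\Sigma_\Xi$, the intersection of $P$ with the root subgroup $U_\alpha\simeq\mathbb G_a$ is infinitesimal. So it is the kernel of $t\mapsto t^{q_\alpha}$, where $q_\alpha$ is a power of the characteristic exponent of $k$. If $P=P_\Xi$, then all $q_\alpha$ equal $1$.

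\begin{theo}\label{flag_theo}
The variety $G/P$ is a GKM variety, and $\cZ(G/P)$ is the ring of functions $f\colon W/W_\Xi\to\bL_T$ such that
\[
f(wW_\Xi)\equiv f(ws_\alpha W_\Xi)\pmod{x_{q_\alpha w(\alpha)}}\qquad\text{for all }w\in W,\ \alpha\in\Sigma^-\setminus\Sigma_\Xi.
\]
For every theory $\hh$ and every $H\to T$, we have $\hh_H(G/P)\simeq\hh_H(\pt)\otimes_{\bL_T}\cZ(G/P)$.
\end{theo}
\begin{proof}
The variety $G/P$ is smooth and projective, and $G/P_\Xi\to G/P$ is finite, equivariant and bijective on geometric points. The fixed scheme is smooth, so it consists of the $k$-points indexed by $W/W_\Xi$.

For $\alpha\in\Sigma^-\setminus\Sigma_\Xi$, the $U_\alpha$-orbit of the base point is $U_\alpha/(U_\alpha\cap P)$, an affine line of weight $q_\alpha\alpha$. These weights are pairwise independent and there are $\dim G/P$ of them. So they are all the tangent weights at the base point. As in $G/P_\Xi$, the closure of the orbit contains $s_\alpha W_\Xi$. Translating by $w$ gives the whole moment graph, and Theorem \ref{main_theo} applies.
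\end{proof}

\begin{ex}
The congruences must be imposed before the tensor product is taken. Let $G=\mathrm{SL}_2\times\mathrm{SL}_2$ and $P=B$, so that the labels are $2\omega_1$ and $2\omega_2$. For Chow groups, the function equal to $2\omega_1\omega_2$ at the last vertex and to $0$ elsewhere satisfies the congruences in $\ZZ[\omega_1,\omega_2]$. It does not come from a class, since by Lemma \ref{cell_lem} that value would have to be a multiple of $4\omega_1\omega_2$. For Chow groups modulo $2$, the congruences allow only constant functions, while $\hh_T(G/B)$ has rank $4$.
\end{ex}

We now take $P=P_\Xi$, and repeat the definitions of \cite[\S5]{CZZ} with $L=\bL_T$ in place of the formal group ring. The group $W$ acts on $L$, and on $Q=L[1/x_\alpha\mid\alpha\in\Sigma]$. The twisted group algebra $Q_W$ has $Q$-basis $(\delta_w)$, with $\delta_wq=w(q)\delta_w$. It acts on the free $Q$-module $Q_{W/W_\Xi}$ with basis $(\delta_y)_{y\in W/W_\Xi}$. Let $\DD\subseteq Q_W$ be the subring generated by $L$ and the elements $X_\alpha=x_\alpha^{-1}(1-\delta_{s_\alpha})$. Put
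\[
\DD_\Xi=\DD\cdot\delta_{W_\Xi}\subseteq Q_{W/W_\Xi},\qquad\DD_\Xi^\star=\Hom_L(\DD_\Xi,L).
\]
Let $W^\Xi$ be the set of minimal coset representatives. For $w\in W^\Xi$, choose a reduced word $I_w$, and let $X_{I_w}$ be the corresponding product of the $X_\alpha$.

\begin{theo}\label{Demazure_theo}
The elements $X_{I_w}\delta_{W_\Xi}$, for $w\in W^\Xi$, form a basis of $\DD_\Xi$ over $\bL_T$. The pairing $\langle\delta_y,f\rangle=f(y)$ identifies $\cZ(G/P_\Xi)$ with $\DD_\Xi^\star$. Hence, for every theory $\hh$ and every $H\to T$,
\[
\hh_H(G/P_\Xi)\simeq\hh_H(\pt)\otimes_{\bL_T}\DD_\Xi^\star,
\]
where the product on $\DD_\Xi^\star$ is dual to the coproduct $\delta_y\mapsto\delta_y\otimes\delta_y$.
\end{theo}
\begin{proof}
By Theorem \ref{flag_theo}, the ring $\cZ=\cZ(G/P_\Xi)$ is defined by $f(y)\equiv f(s_\beta y)$ modulo $x_\beta$, for all cosets $y$ and roots $\beta$. Fix a root $\alpha$ and put $s=s_\alpha$. The formula $(sf)(y)=s(f(sy))$ preserves $\cZ$. By Lemma \ref{law_lem}(1), $s$ acts trivially on $L/(x_\alpha)$. So for $f\in\cZ$, the function $f'=(f-sf)/x_\alpha$ has values in $L$.

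We check that $f'\in\cZ$. For $\beta\ne\pm\alpha$, the congruence holds because $x_\alpha$ is regular modulo $x_\beta$. For $\beta=\pm\alpha$, write $f(y)-f(sy)=x_\alpha u$. Then $f'(y)-f'(sy)=u+\epsilon_\alpha s(u)$, which is divisible by $x_\alpha$ by Lemma \ref{law_lem}(2).

Let $\cZ^\vee$ be the set of $z\in Q_{W/W_\Xi}$ with $\langle z,\cZ\rangle\subseteq L$. It is the $L$-dual of $\cZ$, since $Q\otimes_L\cZ$ is the ring of all $Q$-valued functions. The identity
\[
\langle X_\alpha z,f\rangle=\langle z,f'\rangle+\frac{\langle z,sf\rangle-s\langle z,sf\rangle}{x_\alpha}
\]
shows that $\cZ^\vee$ is stable under $X_\alpha$. It contains $\delta_{W_\Xi}$, so it contains $\DD_\Xi$.

Order $G/P_\Xi$ by the opposite Schubert cells, numbering $W^\Xi$ by nondecreasing length. The normal weights at $w$ form the set $\Sigma^+\cap w\Sigma^-$. Let $e_w$ be the product of their Euler classes, and let $(f_w)$ be a triangular basis of $\cZ$. Expanding the product, we see that $X_{I_w}\delta_{W_\Xi}$ is $\pm e_w^{-1}\delta_{wW_\Xi}$ plus terms at cosets of smaller length. So the matrix $\langle X_{I_w}\delta_{W_\Xi},f_v\rangle$ is triangular, with entries in $L$ and diagonal entries $\pm1$. Hence the $X_{I_w}\delta_{W_\Xi}$ form a basis of $\cZ^\vee$. Therefore $\DD_\Xi=\cZ^\vee$ and $\DD^\star_\Xi=\cZ$. The last assertion follows from Theorem \ref{flag_theo}.
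\end{proof}

\begin{rem}
Under the hypotheses of \cite{CZZ}, the map $\theta$ extends to a map from $Q$ to the localization of $\hh_T(\pt)$ at the $x_\alpha$. The coefficients of a product of elements $X_\alpha$ are universal expressions in the $1/x_\beta$. So $\hh_T(\pt)\otimes_{\bL_T}\DD_\Xi$ is the module called $\DD_\Xi$ in \cite{CZZ}, and Theorem \ref{Demazure_theo} with Corollary \ref{image_cor} gives back \cite[Thm.~8.11]{CZZ}. Bott--Samelson classes are obtained from the class of a point by pull-backs and push-forwards between flag varieties \cite[\S7]{CZZ}. By Theorem \ref{main_theo}, in every theory they are the images of the elements of $\DD^\star_\Xi$ produced by the same operations.
\end{rem}

\end{document}
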